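\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\liev}{\mathfrak{v}}
\newcommand{\rv}{\rho^\vee}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
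\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Very stable regular cyclic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the very stable cyclic Higgs bundles with generically regular Higgs field, for every connected semisimple complex group and automorphisms of every finite order. The criterion is that an explicit equation in the Lie algebra has no nonzero solution. For the classical groups we turn it into a numerical classification in terms of two-variable products of Macdonald type. The identity automorphism gives Gonz\'alez's classification by minuscule coweights, of which we obtain a case-free proof and a quantitative refinement.
\end{abstract}

\maketitle

\section{Introduction}

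Let $C$ be a smooth projective complex curve of genus at least $2$ with canonical bundle $K_C$, and let $G$ be a connected semisimple complex group with Lie algebra $\lieg$. The moduli space $\M(G)$ parametrises polystable $G$-Higgs bundles, that is, pairs $(E,\varphi)$ of a principal $G$-bundle and a section of $E(\lieg)\otimes K_C$. Scaling $\varphi$ defines an action of $\C^\times$, and each fixed point $\mathcal E$ has an \textit{upward flow}
$$W^+_{\mathcal E}:=\{(E,\varphi):\lim_{\lambda\to0}(E,\lambda\varphi)=\mathcal E\}.$$
Hausel and Hitchin \cite{HH} call $\mathcal E$ \textit{very stable} if it is the only nilpotent point of $W^+_{\mathcal E}$. The upward flow is then closed and proper over the Hitchin base, which makes it a useful test object for mirror symmetry.

For $\varphi=0$ the notion goes back to Drinfeld and Laumon \cite{La}. At the opposite end are the fixed points of \textit{Borel type}, whose Higgs field is generically regular. Such a field has one component for each simple root. The vanishing orders $a_i^c$ of these components at $c\in C$ define a dominant coweight $\mu_c=\sum_ia_i^c\omega_i^\vee$. Extending the case of $\GL_n(\C)$ in \cite{HH}, Gonz\'alez \cite[Theorem 5.9]{Go} proved that a smooth fixed point of Borel type is very stable exactly when every $\mu_c$ is minuscule. He later treated parabolic Higgs bundles \cite{Go2}. Two refinements have been studied for $\GL_n(\C)$: Gonz\'alez and Hausel \cite{GH} restrict the problem to the fixed locus of $\varphi\mapsto-\varphi$, and Gothen, Oliveira and Pereira \cite{GOP} restrict it to the zero velocity locus.

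The main goal of this paper is to extend the theorem of \cite{Go} to \textit{cyclic Higgs bundles} of arbitrary order. Let $\theta$ be an automorphism of $G$ of finite order, let $H=G^\theta$, with Lie algebra $\lieh$, and let $\liem\subseteq\lieg$ be the eigenspace of $\theta$ for an eigenvalue $\zeta$. A cyclic Higgs bundle is an $H$-bundle $E$ with a section of $E(\liem)\otimes K_C$. Their moduli spaces $\M(H,\liem)$ describe the fixed loci of finite order symmetries of $\M(G)$ \cite{GR}. The case $\theta=1$ gives $\M(G)$, and involutions with $\zeta=-1$ give Higgs bundles for real forms.

Generically regular fixed points can only occur if, up to conjugation,
$$\theta=\tau\circ\Ad\rv(\zeta),\qquad \rv=\sum_i\omega_i^\vee,$$
where $\tau$ permutes a set of simple root vectors $e_1,\dots,e_r$. Write $\lien$ for the sum of the negative root spaces. Our first result holds for all $G$ and all such $\theta$.

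\begin{theorem*}[Theorem \ref{main}]
A fixed point of Borel type in $\M(H,\liem)$ is very stable if and only if, for every $c\in C$, the equation
$$\sum_{i=1}^r\left((1-\ad\rv)^{-1}\ad u\right)^{a_i^c+1}e_i=0$$
has no nonzero solution $u\in\lieh\cap\lien$.
\end{theorem*}

For the classical groups we decide when a solution exists by counting roots. The answer involves a rational function $M_\mu(q,t)$. If $\tau=1$ and $\zeta$ has order $m$, it is
\begin{equation}\label{macd}
M_\mu(q,t)=\frac{\prod_{\alpha>0,\ m\mid\hgt\alpha+1}\,(t^{\hgt\alpha+1};q)_{\alpha(\mu)}}{\prod_{\alpha>0,\ m\mid\hgt\alpha}\,(t^{\hgt\alpha};q)_{\alpha(\mu)}},\qquad (y;q)_k=\prod_{j=0}^{k-1}(1-yq^j).
\end{equation}
A \textit{truncation} of $\mu$ is obtained by restricting to a subdiagram of the Dynkin diagram and lowering coefficients, both in a $\tau$-invariant way.

\begin{theorem*}[Theorem \ref{classical}]
Let $\lieg$ be simple of classical type, let $\tau^2=1$, and let $\zeta$ be any root of unity. A fixed point of Borel type in $\M(H,\liem)$ is very stable if and only if $M_{\mu'}(q,t)$ is a polynomial for every truncation $\mu'$ of every $\mu_c$.
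\end{theorem*}

For the exceptional types and for triality, Corollary \ref{linear} reduces the criterion to linear algebra for all but finitely many orders of $\zeta$. This leaves finitely many pairs $(\lieg,\theta)$ with $\lieg$ simple for which we have the criterion of Theorem \ref{main} but no numerical form of it. We do not know whether Theorem \ref{classical} holds for all of them.

The method also sharpens the original theorem. The \textit{order} of a point $\mathcal F\in W^+_{\mathcal E}$ other than $\mathcal E$ is the order at $\lambda=0$ of the curve $\lambda\mapsto\lambda\cdot\mathcal F$, in local coordinates centred at $\mathcal E$. For $\mu=\sum a_i\omega_i^\vee$, let $d(\mu)$ be the largest height of a nonzero homogeneous element of $\bigoplus_{\alpha(\mu)\ge2}\lieg_{-\alpha}$ commuting with $\sum_{a_i=0}e_i$. We put $d(\mu)=0$ if there is none, which happens exactly when $\mu$ is minuscule.

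\begin{theorem*}[Theorem \ref{order}]
Let $\mathcal E\in\M(G)$ be a fixed point of Borel type and $d=\max_cd(\mu_c)$. If $d=0$, then $\mathcal E$ is very stable. Otherwise $W^+_{\mathcal E}$ contains other nilpotent points, and the largest of their orders is $d$.
\end{theorem*}

As in \cite{HH,Go}, we use Hecke transformations. We show that they identify the whole nilpotent locus of an upward flow with a product of explicit affine varieties, one for each zero of the Higgs field. The main step is then to let changes of the local coordinate act on these varieties. This replaces an arbitrary flow line by one determined by a single element of $\lien$. Similar local descriptions appear in Mellit's count of nilpotent endomorphisms \cite{Me} and, for connections, in the theory of opers without monodromy \cite{FG}. The use of polynomiality as a test for very stability comes from \cite[Section 5]{HH}.

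Section \ref{sechiggs} introduces cyclic Higgs bundles and their fixed points. Section \ref{sechecke} reduces very stability to a problem in the affine Grassmannian. Section \ref{secmain} proves Theorems \ref{main} and \ref{order}. Section \ref{secmult} introduces $M_\mu(q,t)$, proves Theorem \ref{classical} and gives examples.

\section{Moduli space of cyclic Higgs bundles}\label{sechiggs}

\subsection{Main definitions}

Fix a maximal torus $T\subseteq G$, simple roots $\alpha_1,\dots,\alpha_r$ and root vectors $e_i\in\lieg_{\alpha_i}$. Put $e=\sum_ie_i$. Let $\lieg=\bigoplus_h\lieg_h$ be the grading by the eigenvalues of $\ad\rv$, so that $\lien=\lieg_{<0}$, and let $U=\exp\lien$. We use the following results of Kostant \cite{Ko1,Ko2}.
\begin{itemize}
\item[(K1)] The map $\ad e$ is injective on $\lieg_{\le0}$. The centraliser $\lieg^e$ has a basis in degrees $d_i-1$, where $d_1,\dots,d_r$ are the degrees of the basic invariant polynomials.
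\item[(K2)] The element $e$ lies in exactly one conjugate of each parabolic subalgebra, and in no proper Levi subalgebra. Its centraliser in $G$ is the product of $Z(G)$ and a unipotent group.
\item[(K3)] The Kostant section $S\ni e$ maps isomorphically to $\operatorname{Spec}\C[\lieg]^G$, and the action map $U\times S\to e+\lieg_{\le0}$ is an isomorphism. Hence, for any integral $\C$-algebra $R$, the group $U(R)$ acts simply transitively on the nilpotent elements of $e+\lieg_{\le0}\otimes R$.
\end{itemize}

Let $\tau$ be an automorphism of $G$ preserving $T$ and permuting the $e_i$, and let $\zeta$ be a root of unity of order $m$. Set $\theta=\tau\circ\Ad\rv(\zeta)$, $H=G^\theta$, $\lieh=\lieg^\theta$ and $\liem=\ker(\theta-\zeta)$. Then $\rv\in\lieh$ and $e\in\liem$.

\begin{definition}
A \textbf{cyclic Higgs bundle} is a pair $(E,\varphi)$, where $E$ is a principal $H$-bundle on $C$ and $\varphi\in H^0(C,E(\liem)\otimes K_C)$.
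\end{definition}

We refer to \cite[Section 5]{GR} for stability and for the moduli space $\M(H,\liem)$. By \cite[Proposition 5.7]{GR}, a cyclic Higgs bundle is polystable if and only if its extension of structure group to $G$ is. The image of the resulting map $\M(H,\liem)\to\M(G)$ is fixed by
$$\iota:(E,\varphi)\longmapsto(\theta(E),\zeta^{-1}\theta(\varphi)).$$

\subsection{\texorpdfstring{$\C^\times$}{C*}-action and very stable Higgs bundles}

\begin{definition}
A $\C^\times$-fixed point of $\M(H,\liem)$ is \textbf{very stable} if it is the only nilpotent point of its upward flow in $\M(H,\liem)$. It is of \textbf{Borel type} if $E$ reduces to $T^\theta$, the field $\varphi$ takes values in $\liem\cap\lieg_1$, and its component along each $\lieg_{\alpha_i}$ is nonzero. In that case $a_i^c$ denotes the vanishing order of the $i$-th component at $c$, and $\mu_c=\sum_ia_i^c\omega_i^\vee$.
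\end{definition}

Each $\mu_c$ is dominant and $\tau$-invariant, and almost all of them are zero.

\begin{remark}
The special form of $\theta$ loses no generically regular fixed points. For any $\theta$ of finite order, a fixed point reduces to the centraliser of a semisimple element $\psi\in\lieh$ with $[\psi,\varphi]=\varphi$. If a value of $\varphi$ is regular, conjugation takes $\psi$ to $\rv$ and that value to $e$. Then $\theta\circ\Ad\rv(\zeta)^{-1}$ fixes both, so it permutes the $e_i$.
\end{remark}

\begin{lemma}\label{smooth}
The $G$-Higgs bundle underlying a fixed point of Borel type is stable and simple, that is, stable with automorphism group $Z(G)$.
\end{lemma}

\begin{proof}
It is polystable, and by (K2) it does not reduce to a proper Levi subgroup. So it is stable, and its automorphism group is finite. At a general point of $C$ an automorphism is an element of finite order centralising a regular nilpotent. It is therefore central, by (K2).
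\end{proof}

In particular these are smooth points of $\M(G)$. Let $B^-=TU$. A Higgs bundle with structure group $B^-$ and field in $\lieg_{\le1}$ has an \textbf{associated graded}, obtained from the projections $B^-\to T$ and $\lieg_{\le1}\to\lieg_1$.

\begin{proposition}[{\cite[Proposition 3.24]{Go}}]\label{upward}
The upward flow in $\M(G)$ of a stable and simple fixed point $\mathcal E$ of Borel type consists of the Higgs bundles having a reduction to $(B^-,\lieg_{\le1})$ with associated graded isomorphic to $\mathcal E$.
\end{proposition}

\section{The affine Grassmannian and Hecke transformations}\label{sechecke}

\subsection{Definitions and properties}

Fix a $\tau$-invariant dominant coweight $\mu=\sum_ia_i\omega_i^\vee$ and put
$$e_\mu=\sum_iz^{a_i}e_i=\Ad(z^\mu)e,\qquad e_0=\sum_{a_i=0}e_i.$$
For a positive root $\alpha$, the vectors of $\lieg_{\pm\alpha}$ have \textbf{height} $\hgt\alpha$ and \textbf{level} $\alpha(\mu)$. An element of $\lien$ is \textbf{homogeneous} if its root components share one height and one level.

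\begin{definition}
A \textbf{kernel vector} for $\mu$ is a nonzero homogeneous $u\in\lieh\cap\lien$ with $[e_0,u]=0$.
\end{definition}

We study the following part of the affine Springer fibre of $e_\mu$:
$$Z_\mu=\{n\in U((z))/U[[z]]:\Ad(n^{-1})e_\mu\in\lieg[[z]]\}.$$
If a positively graded nilpotent Lie algebra is the direct sum of two graded subalgebras, each element of its group factors uniquely along the two subgroups, by induction on the degree. Hence each class in $U((z))/U[[z]]$ has a unique representative $\exp x$ with $x\in z^{-1}\lien[z^{-1}]$. The class is $\theta$-fixed exactly when $x$ has coefficients in $\lieh$.

We give $z^{j-\alpha(\mu)}\lieg_{-\alpha}$ the \textbf{weight} $(\hgt\alpha,j)$ and the \textbf{slope} $j/\hgt\alpha$. For $h\ge1$ and $j\ge0$ set
$$A(h,j)=\bigoplus_{\hgt\alpha=h,\ \alpha(\mu)>j}z^{j-\alpha(\mu)}\lieg_{-\alpha},\qquad B(h,j)=A(h-1,j),$$
with $B(1,j)=0$. Their direct sums $A$ and $B$ are finite-dimensional. Let $(t,q)\in(\C^\times)^2$ act on $A(h,j)$ and on $B(h,j)$ by $t^hq^j$. A superscript $\theta$ denotes the part of $A$ with coefficients in $\lieh$, or the part of $B$ with coefficients in $\liem$.

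\begin{lemma}\label{model}
Let $F(x)$ be the polar part of $\Ad(\exp(-x))e_\mu$. Then $F:A\to B$ is a $(\C^\times)^2$-equivariant polynomial map with $F(A^\theta)\subseteq B^\theta$, and $\exp$ identifies $F^{-1}(0)$ with $Z_\mu$. The only zero of $F$ in $\bigoplus_hA(h,0)$ is the origin.
\end{lemma}

\begin{proof}
Put $y=\Ad(z^{-\mu})x$. The condition $x\in A$ says that $y\in\lien[z]$, and the component of weight $(h,j)$ becomes the component of $y$ in $z^j\lieg_{-h}$. We have
$$\Ad(\exp(-x))e_\mu=\Ad(z^\mu)\Ad(\exp(-y))e.$$
This gives the stated properties of $F$.

Suppose that $x\in z^{-1}\lien[z^{-1}]$ and $\exp x\in Z_\mu$. Since $\mu$ is dominant, the nilpotent element $\Ad(\exp(-y))e$ lies in $e+\lieg_{\le0}[[z]]$. Applying (K3) over $\C[[z]]$ and $\C((z))$ gives $y\in\lien[[z]]$, so $x\in A$.

If moreover $y$ is constant, then $\Ad(\exp(-y))e$ lies in the standard parabolic subalgebra defined by $\mu$. By (K2), $\exp y$ lies in the corresponding parabolic subgroup. All components of $y\in\lien$ have positive level, so $y=0$.
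\end{proof}

\begin{definition}
The coweight $\mu$ is \textbf{$\theta$-minuscule} if the origin is the only zero of $F$ in $A^\theta$.
\end{definition}

\subsection{Hecke transformations}

Let $\mathcal E=(E,\varphi)$ be a fixed point of Borel type. Choose a coordinate $z$ at $c\in C$ and a trivialisation of the $T^\theta$-bundle on the formal disk. After conjugating by a $\tau$-invariant element of $T_{\ad}[[z]]$ we have $\varphi=e_{\mu_c}\,dz$. Given points $\exp x_c\in Z_{\mu_c}$, we reglue $E$ by $\exp x_c$ at each $c$. By the definition of $Z_{\mu_c}$, the field $\varphi$ is regular on the new bundle. The result is the \textbf{Hecke transformation} of $\mathcal E$ by $(x_c)$. Only finitely many points are involved, since $Z_0$ is a point.

\begin{proposition}\label{global}
Let $\mathcal E\in\M(H,\liem)$ be a fixed point of Borel type.
\begin{enumerate}
\item Hecke transformation is a bijection from $\prod_cZ_{\mu_c}$ onto the set of nilpotent points of the upward flow of $\mathcal E$ in $\M(G)$.
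\item The order of the point given by $(x_c)\ne0$ is the least height occurring in the $x_c$.
\item $\mathcal E$ is very stable if and only if every $\mu_c$ is $\theta$-minuscule.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Scaling the Higgs field by $\lambda$ and conjugating by $\rv(\lambda)^{-1}$ multiplies the height $h$ part of $x_c$ by $\lambda^h$. The orbit of a Hecke transformation therefore extends to a family over $\mathbb A^1$ with fibre $\mathcal E$ at $0$. Being stable and simple is an open condition, so the transformation is a nilpotent point of $W^+_{\mathcal E}$.

Conversely, Proposition \ref{upward} describes a point of $W^+_{\mathcal E}$ by a torsor under the unipotent group scheme $E(U)$ together with a Higgs field. Over the function field of $C$ the torsor is trivial and the field lies in $\varphi+\lieg_{\le0}$. If the field is nilpotent, (K3) gives a generic trivialisation in which it equals $\varphi$. Comparing this with trivialisations on the formal disks gives classes in $U((z))/U[[z]]$, almost all trivial. They lie in the $Z_{\mu_c}$ because the field has no poles. This proves surjectivity.

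For injectivity, an isomorphism between two transformations gives an isomorphism over $\C^\times$ of their families. Stable and simple Higgs bundles form a $Z(G)$-gerbe over an open subset of the separated variety $\M(G)$, so this isomorphism extends over $0$. Thus, if $g$ is its expression in the generic trivialisations, $\rv(\lambda)^{-1}g\rv(\lambda)$ has a limit as $\lambda\to0$. Hence $g\in B^-$. As $g$ centralises $\varphi$, it is central by (K3). The two families $(x_c)$ therefore agree.

(2) Let $h$ be the least height and let $x_{c,h}$ be the corresponding part of $x_c$. The family is constant modulo $\lambda^h$. Its coefficient of $\lambda^h$ lies in the summand
$$\mathbb H^1\big(E(\lieg_{-h})\xrightarrow{\ad\varphi}E(\lieg_{1-h})\otimes K_C\big)$$
of the tangent space at $\mathcal E$. By (K1) this is the space of sections of the cokernel, and near $c$ the coefficient is represented by $[e_{\mu_c},x_{c,h}]$. It is nonzero because some $x_{c,h}$ has a pole and $\ad e_{\mu_c}$ is injective on $\lien((z))$.

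(3) The bijection in (1) intertwines $\theta$ and $\iota$. A nonzero $\theta$-fixed family $(x_c)$ reglues $E$ as an $H$-bundle, with field in $\liem$. The family over $\mathbb A^1$ above is then a nonconstant curve of nilpotent points in $\M(H,\liem)$ flowing to $\mathcal E$.

Conversely, let $\mathcal F\ne\mathcal E$ be a nilpotent point of the upward flow in $\M(H,\liem)$. The fibre of $\M(H,\liem)\to\M(G)$ through $\mathcal E$ is finite. Indeed, a reduction to $(H,\liem)$ is determined by the isomorphism $\mathcal E\to\iota(\mathcal E)$ that it induces, and Lemma \ref{smooth} leaves only $|Z(G)|$ of these. The orbit of $\mathcal F$ is infinite, so $\mathcal F$ is not in this fibre. Its image in $\M(G)$ corresponds by (1) to a nonzero $\theta$-fixed family.
\end{proof}

\begin{definition}
A \textbf{truncation} of $\mu$ consists of a $\tau$-stable subset $J\subseteq\{1,\dots,r\}$ and a $\tau$-invariant coweight $\mu'=\sum_{i\in J}a_i'\omega_i^\vee$ with $0\le a_i'\le a_i$. We regard $\mu'$ as a coweight of the semisimple subalgebra $\lieg_J$ with simple roots $J$, equipped with the restriction of $\theta$.
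\end{definition}

\begin{lemma}\label{trunc}
Every truncation of a $\theta$-minuscule coweight is $\theta$-minuscule.
\end{lemma}

\begin{proof}
The algebra $\lien\cap\lieg_J$ commutes with $e_i$ for $i\notin J$. So a zero of $F$ for the restriction of $\mu$ to $J$ is a zero for $\mu$.

It remains to lower coefficients. Write $\mu=\mu'+\nu$ with $\nu$ dominant, and suppose that $\mu'$ is not $\theta$-minuscule. For $b\in\C$ put
$$p_\alpha=z^{\alpha(\mu')}(z-b)^{\alpha(\nu)},\qquad \varphi_b=\sum_ip_{\alpha_i}e_i.$$
Consider the $\theta$-fixed elements $x=\sum_{\alpha>0}y_\alpha/p_\alpha$, where $y_\alpha\in\lieg_{-\alpha}[z]$ has degree less than $\alpha(\mu)$. The element $\Ad(\exp(-x))\varphi_b$ is polynomial in $z$ exactly when each $p_\beta$ divides the $\lieg_{-\beta}$-component of $\Ad(\exp(-\sum y_\alpha))e$. Since $p_\beta$ is monic, this is a closed condition on $(b,y)$. It is preserved by scaling $y_\alpha$ with weight $\hgt\alpha$.

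For $b\ne0$, the germ of $\varphi_b$ at $0$ is conjugate to $e_{\mu'}$ by a $\tau$-invariant element of $T_{\ad}[[z]]$. Hence there is a nonzero solution $x$, with a pole only at $0$. Weighted projective spaces are complete, so there is also a nonzero solution for $b=0$. Thus $\mu$ is not $\theta$-minuscule.
\end{proof}

\section{Classification of very stable cyclic Higgs bundles of Borel type}\label{secmain}

We first show that if $F$ has a nontrivial zero, then it has one of a very special shape.

\begin{proposition}\label{horizontal}
Let $\liev\subseteq\lien$ be a subalgebra stable under $\ad\rv$ and $\ad\mu$. Suppose that $F$ vanishes at a nonzero element with coefficients in $\liev$. Then it vanishes at such an element $x$ with the following properties.
\begin{enumerate}
\item All components of $x$ have the same slope $s>0$.
\item $\Ad(\exp(-x))\rv=\rv+u/z$ for a nonzero $u\in\liev$.
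\item If $h$ is the least height in $x$, then the height $h$ part of $x$ is $u_0/z$, where $u_0\in\liev$ commutes with $e_0$ and is homogeneous of level $sh+1\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be the largest slope of any component of any zero of $F$ with coefficients in $\liev$. Take a zero where it is attained. A one-parameter subgroup of $(\C^\times)^2$ fixes its components of slope $s$ and contracts the others. The limit $x$ is a zero of $F$ of pure slope $s$, and $s>0$ by Lemma \ref{model}. Put $n=\exp x$.

For $b\in\C$, let $\Phi_b$ be the automorphism of $\lieg((z))$ given by the substitution $z\mapsto z(1+bz)$ followed by $\Ad\mu(1+bz)^{-1}$. It fixes $e_\mu$ and preserves $\lieg[[z]]$ and $\liev((z))$. It multiplies a vector of weight $(h,j)$ by $(1+bz)^j$. So $\Phi_b(x)-x$ involves only slopes greater than $s$. Factor
$$\exp\Phi_b(x)=\exp(x')\,n_+,\qquad x'\in z^{-1}\liev[z^{-1}],\quad n_+\in U[[z]].$$
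This factorisation takes place in the subalgebra of slopes at least $s$, in which the slopes greater than $s$ form an ideal. Hence $x'-x$ involves only slopes greater than $s$. But $F(x')=0$, so $x'=x$ by the choice of $s$. We have shown that $n^{-1}\exp\Phi_b(x)\in U[[z]]$ for all $b$.

Since $j=sh$ on every component of $x$, the derivative of $\Phi_b(x)$ at $b=0$ is $-sz[\rv,x]$. Differentiating therefore gives
$$-sz\left(\Ad(n^{-1})\rv-\rv\right)\in\lien[[z]].$$
The expression in brackets lies in $z^{-1}\liev[z^{-1}]$, so it has the form $u/z$. Its part of least height is $-h$ times that of $x$. This proves (2), and shows that the height $h$ part of $x$ is $u_0/z$.

That part has weight $(h,sh)$, so $sh$ is a positive integer and $u_0$ has level $sh+1$. Finally, the $\lieg_{1-h}$-component of $F(x)$ is $[e_0,u_0]/z$, so $[e_0,u_0]=0$.
\end{proof}

The operator $1-\ad\rv$ is invertible on $\lieg_{\le0}$. For $u\in\lien$ we may therefore define
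$$R_u=(1-\ad\rv)^{-1}\ad u:\lieg_{\le1}\to\lieg_{\le0}.$$

\begin{theorem}\label{main}
A $\tau$-invariant dominant coweight $\mu=\sum_ia_i\omega_i^\vee$ is $\theta$-minuscule if and only if
\begin{equation}\label{eqn}
\sum_{i=1}^rR_u^{\,a_i+1}e_i=0
\end{equation}
has no nonzero solution $u\in\lieh\cap\lien$. A fixed point of Borel type in $\M(H,\liem)$ is very stable if and only if this holds for every $\mu_c$.
\end{theorem}

\begin{proof}
Let $\liev=\lieh\cap\lien$. Since $\ad\rv$ is invertible on $\liev$, the map $x\mapsto\Ad(\exp(-x))\rv-\rv$ is a polynomial automorphism of $\liev$ fixing $0$. So for each $u\in\liev$ there is a unique $x\in z^{-1}\liev[z^{-1}]$ with $\Ad(\exp(-x))\rv=\rv+u/z$. It is nonzero when $u$ is.

Put $X=\Ad(\exp(-x))e_\mu$. From $[\rv,e_\mu]=e_\mu$ we get $[\rv+u/z,X]=X$. As $X-e_\mu$ has coefficients in $\lieg_{\le0}$, this says that $X=e_\mu+z^{-1}R_uX$. Hence
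$$X=\sum_i\sum_{l\ge0}z^{a_i-l}R_u^{\,l}e_i.$$
For $k\ge1$, the coefficient of $z^{-k}$ is $R_u^{k-1}$ applied to the left side of \eqref{eqn}. Thus $\exp x\in Z_\mu$ if and only if $u$ solves \eqref{eqn}.

A nonzero solution therefore shows that $\mu$ is not $\theta$-minuscule. The converse follows from Proposition \ref{horizontal}(2). The last assertion is then Proposition \ref{global}(3).
\end{proof}

\begin{example}\label{g2}
Let $G=G_2$, with $\alpha_1$ short. For $m=3$, the algebra $\lieh\cap\lien$ is the root space of $-2\alpha_1-\alpha_2$. A nonzero $u$ in it has $R_ue_2=0$, $R_u^2e_1\ne0$ and $R_u^3e_1=0$. So a fixed point is very stable exactly when $a_1^c\le1$ for all $c$, with no condition on $a_2^c$. In $\M(G_2)$ itself, very stability forces all $\mu_c$ to vanish.
\end{example}

We now take $\theta=1$. Then $d(\mu)$ is the largest height of a kernel vector of level at least $2$. The part of $\lien$ of a given level is stable under the nilpotent operator $\ad e_0$. Hence $d(\mu)=0$ exactly when no root has level at least $2$, that is, when $\mu$ is minuscule.

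\begin{theorem}\label{order}
Let $\mathcal E\in\M(G)$ be a fixed point of Borel type and $d=\max_cd(\mu_c)$. If $d=0$, then $\mathcal E$ is very stable. Otherwise $W^+_{\mathcal E}$ contains other nilpotent points, and the largest of their orders is $d$.
\end{theorem}

\begin{proof}
By Proposition \ref{global}, a nilpotent point of order $k$ gives, for some $c$, a nonzero $x_c$ with coefficients in $\liev=\lieg_{\le-k}$. Proposition \ref{horizontal}(3) then gives $d(\mu_c)\ge k$.

Conversely, let $u$ be a kernel vector for $\mu=\mu_c$ of level $L\ge2$ and height $d(\mu)$. We claim that $(\ad u)^{a_i+1}e_i=0$ whenever $a_i>0$. If not, take the largest $p$ for which
$$w=(\ad e_0)^p(\ad u)^{a_i+1}e_i$$
is nonzero. Then $[e_0,w]=0$. Since $u$ commutes with $e_0$, we have $w=[u,w']$ with $w'=(\ad e_0)^p(\ad u)^{a_i}e_i$. The $\ad\mu$-eigenvalue of $w'$ is $-a_i(L-1)<0$, so $w'\in\lien$. Thus $w$ is a kernel vector of greater height and level than $u$, a contradiction.

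The claim and $[u,e_0]=0$ show that $\Ad(\exp(-u/z))e_\mu$ has no pole. By Proposition \ref{global}(2), the point $\exp(u/z)\in Z_\mu$ gives a nilpotent point of order $d(\mu)$.
\end{proof}

\section{Virtual equivariant multiplicities}\label{secmult}

\subsection{Definition and obstructions}

We return to a general $\theta$.

\begin{definition}
Put $\chi(h,j)=\dim A^\theta(h,j)-\dim B^\theta(h,j)$. The \textbf{two-variable virtual multiplicity} of $\mu$ is
$$M_\mu(q,t)=\prod_{h\ge1,\ j\ge0}(1-t^hq^j)^{-\chi(h,j)}.$$
\end{definition}

For $\tau=1$ this is \eqref{macd}. For $\theta=1$ it is, up to a monomial, the product in Macdonald's evaluation formula, proved by Cherednik \cite{Ch}. Its value at $q=1$ is then the local factor of the virtual equivariant multiplicity of \cite{HH}. We will not use these two facts.

We factor $M_\mu$ into cyclotomic polynomials in primitive monomials, which are pairwise coprime. This shows that $M_\mu$ is a polynomial if and only if
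\begin{equation}\label{count}
\sum_{l\ge1}\chi(lh,lj)\le0\qquad\text{for all }h\ge1,\ j\ge0.
\end{equation}

Let $\Ob(h,j)$ be the space of $\eta\in\lieg^e\cap\lieg_{h-1}$ such that $\theta\eta=\zeta^{-1}\eta$ and all root components of $\eta$ have level greater than $j$. An \textbf{$l$-obstruction} for a kernel vector of height $h$ and level $L$ is a nonzero element of $\Ob(lh,l(L-1))$.

\begin{lemma}\label{obstruction}
The following statements hold.
\begin{enumerate}
\item If $\mu$ is $\theta$-minuscule, then $M_\mu$ is a polynomial.
\item The cokernel of the linear part $A^\theta(h,j)\to B^\theta(h,j)$ of $F$ is dual to $\Ob(h,j)$.
\item If $M_\mu$ is a polynomial, then each kernel vector $u$ of level at least $2$ has an $l$-obstruction for some $l\ge1$. No root of a $1$-obstruction is opposite to a root occurring in $[e,u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $F$ sends $\bigoplus_lA^\theta(lh,lj)$ to $\bigoplus_lB^\theta(lh,lj)$. If \eqref{count} fails, its fibre through the origin has positive dimension.

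(2) Identify $A(h,j)$ with the quotient of $\lieg_{-h}$ by the root spaces of level at most $j$. The linear part is then induced by $\ad e$. Under the Killing form, the dual of $B^\theta(h,j)$ consists of the $\eta\in\lieg_{h-1}$ with $\theta\eta=\zeta^{-1}\eta$ and all levels greater than $j$. Such an $\eta$ annihilates the image exactly when $[e,\eta]\in\lieh\cap\lieg_h$ is zero.

(3) Let $u$ have height $h$ and level $L$. Then $u/z$ is in the kernel of the linear part in weight $(h,L-1)$, so the first assertion follows from (2) and \eqref{count}. The second holds because $[e,u]=[e-e_0,u]$ has all levels at most $L-1$.
\end{proof}

\begin{corollary}\label{linear}
Suppose that no degree $d_i$ has the form $lh$ with $l\ge2$ and $\lieh\cap\lieg_{-h}\ne0$. Then $\mu$ is $\theta$-minuscule if and only if $\ad e_0$ is injective on $\lieh\cap\lien$.
\end{corollary}

\begin{proof}
Injectivity suffices by Proposition \ref{horizontal}(3). If it fails, there is a kernel vector $u$, of height $h$ and level $L$. We have $L\ge1$ by (K1) applied to the centraliser of $\mu$. By (K1) and Lemma \ref{obstruction}(2), the linear part of $F$ is surjective in the weights $l(h,L-1)$ with $l\ge2$. Starting from $u/z$, we can therefore solve $F=0$ successively in these weights.
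\end{proof}

For simple $\lieg$, the heights in $\lieh\cap\lien$ are at least $m/3$, so the hypothesis holds for all but finitely many $m$. For inner automorphisms of the exceptional types, the excluded orders $m>1$ are $2,3$ for $G_2$; $2,3,4,6$ for $F_4$ and $E_6$; $2,\dots,7,9$ for $E_7$; and $2,\dots,10,12,15$ for $E_8$.

\subsection{Classical groups}

\begin{theorem}\label{classical}
Let $\lieg$ be simple of classical type and let $\tau^2=1$. Then $\mu$ is $\theta$-minuscule if and only if
\begin{equation}\tag{P}\label{P}
M_{\mu'}(q,t)\text{ is a polynomial for every truncation $\mu'$ of $\mu$}.
\end{equation}
Hence a fixed point of Borel type in $\M(H,\liem)$ is very stable if and only if every $\mu_c$ satisfies \eqref{P}.
\end{theorem}

Condition \eqref{P} is necessary by Lemmas \ref{trunc} and \ref{obstruction}(1). To prove that it is sufficient, we must show that the obstructions it provides are effective.

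Suppose that $\mu$ is not $\theta$-minuscule. Take $x$ from Proposition \ref{horizontal} and set $z=1$. We obtain $x=\sum_{p\ge h}x_p\in\lieh\cap\lien$, whose \textbf{leading term} $x_h$ is a kernel vector of level $L\ge2$. With $s=(L-1)/h$, we have $x_p=0$ unless $sp\in\Z$. Moreover,
\begin{equation}\label{X}
\begin{gathered}
X=\Ad(\exp(-x))e=e+\sum_{p\ge h}X_p,\\
\text{where $X_p\in\lieg_{1-p}$ has all levels at most $sp$.}
\end{gathered}
\end{equation}
Here $X_h=[e,x_h]$ and $X_{2h}=[e,x_{2h}]+\frac12(\ad x_h)^2e$. So every $2$-obstruction $\eta$ for $x_h$ satisfies
\begin{equation}\label{quad}
\langle\eta,(\ad x_h)^2e\rangle=0.
\end{equation}
The level bounds in \eqref{X}, and hence \eqref{quad}, remain true if we lower coefficients of $\mu$ without changing the level of $x_h$.

\subsubsection*{Type $A$, inner case}
Let $e=\sum_pE_{p,p+1}\in\mathfrak{sl}_N$. Call $k$ a \textbf{node} if $a_k>0$, and count it with multiplicity $a_k$. The nodes cut $\{1,\dots,N\}$ into \textbf{blocks}, which are the Jordan blocks of $e_0$. For an interval $I=(p,q]$ of integers put $E_I=E_{q,p+1}$. This has height $|I|-1$. Its level is the number of nodes \textbf{inside} $I$, meaning those with $p<k<q$.

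Let $D$ be a block ending at $k$, and let $D'$ be a block starting at $k'+1>k$. If $k'-h+1\in D$ and $k+h\in D'$, put
$$u(k,k',h)=\sum_{p=k'-h+1}^{k}E_{p+h,p}.$$
By the usual description of the maps intertwining two Jordan blocks, these vectors form a basis of $\ker(\ad e_0)\cap\lien$. The vector $u=u(k,k',h)$ has height $h$, its level $L$ is the number of nodes in $[k,k']$, and
\begin{equation}\label{bracket}
[e,u]=E_{(k'-h,k']}-E_{(k,k+h]}.
\end{equation}
The centraliser of $e$ is spanned by powers of $e$, and each power involves every root of its height. So there are no $1$-obstructions.

Suppose that $u\in\lieh$ and $L\ge2$, and delete the nodes outside $[k,k']$. Then $u$ is still a kernel vector, and all levels are at most $L\le2(L-1)$. Thus $u$ has no obstruction, and \eqref{P} fails. In other words, \eqref{P} excludes kernel vectors of level at least $2$. This proves the theorem in the present case.

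The same argument works for two diagrams of type $A$ exchanged by $\tau$. We refer to it below as the \textit{type $A$ argument}.

\subsubsection*{Types $B$ and $C$, and type $A$ in the outer case}
Let $\dagger$ be transposition in the antidiagonal. The diagram involution of $\mathfrak{sl}_N$ acts in height $h$ by $u\mapsto-(-1)^hu^\dagger$. Its fixed algebra is $\mathfrak{sp}_N$ for $N$ even and $\mathfrak{so}_N$ for $N$ odd. In all three cases we can therefore work in $\mathfrak{sl}_N$, with $a_k=a_{N-k}$.

Call $h$ admissible if $\zeta^h=1$ in types $B$ and $C$, or if $\zeta^h=\pm1$ in outer type $A$. Put $\epsilon_h=(-\zeta)^h$. Then $\lieh\cap\lieg_{-h}$ is zero unless $h$ is admissible, in which case it is defined by $u^\dagger=-\epsilon_hu$. So a basis of $\ker(\ad e_0)\cap\lieh\cap\lien$ is given by the nonzero vectors
\begin{equation}\label{basis}
u(k,k',h)-\epsilon_h\,u(k,k',h)^\dagger,\qquad k+k'\le N,\quad h\text{ admissible}.
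\end{equation}
An $l$-obstruction for one of these is a multiple of $e^{lh-1}$, with $l\ge2$, $lh\le N$ and $\epsilon_h^l=1$.

\begin{proposition}\label{selfdual}
In these three cases, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ is $\theta$-minuscule.
\item[(b)] $\mu$ satisfies \eqref{P}.
\item[(c)] Each nonzero vector \eqref{basis} of level $L\ge2$ has $k<N/2<k+h$ and $k'\le N/2$, and satisfies one of the following conditions:
\begin{itemize}
\item[(Q)] $2h\le N$, and every interval of length $2h$ has inside it at least $2L-1$ of the nodes in $[k,N-k]$;
\item[(C)] $L=2$, $k'<N/2$, $\epsilon_h=1$ and $N-k<3h\le N$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proof}
We know that (a) implies (b). Assume (b), and take a vector \eqref{basis} of level $L\ge2$. If $k+h\le N/2$, it lies in the subalgebra given by the first $\lfloor N/2\rfloor$ basis vectors and their mirror images. The type $A$ argument excludes this, so $k+h>N/2$. Since $k'+1$ and $k+h$ lie in one block, every node in $[k,N/2]$ lies in $[k,k']$.

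Let $\mu^\flat$ be the truncation that deletes the nodes outside $[k,N-k]$, and let $\Lambda$ be its number of nodes. By symmetry, $\Lambda\le2L$. The inequality is strict if $k'=N/2$, and $\Lambda\le2L-2$ if $k'>N/2$ or $k=N/2$. Our vector is still a kernel vector of level $L$ for $\mu^\flat$. It has an $l$-obstruction with $l\ge2$, so $l(L-1)<\Lambda$. Hence $k<N/2$ and $k'\le N/2$. Moreover, either $l=2$, which gives (Q), or $l=3$, $L=2$ and $\Lambda=4$, which gives (C).

Now assume (c), and suppose that we have $X$ as in \eqref{X}. For each vector in (c), the block $D'$ contains $\lfloor N/2\rfloor+1$, and then $D$ contains $k'-h+1$. So there is at most one such vector in each height, and $x_h$ is a multiple of it. After rescaling by $\rv$, equation \eqref{bracket} gives
$$X_h=E_{I_1}-E_{I_2}-\epsilon_hE_{I_3}+\epsilon_hE_{I_4},$$
where
\begin{align*}
I_1&=(k'-h,k'], & I_2&=(k,k+h],\\
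I_3&=(N-k-h,N-k], & I_4&=(N-k',N-k'+h].
\end{align*}

Write $X=e+\sum_Ic_IE_I$. Expanding the determinant gives
\begin{equation}\label{det}
y^N=\det(y-X)=\sum_{\mathcal I}y^{N-\sum_{I\in\mathcal I}|I|}\prod_{I\in\mathcal I}(-c_I),
\end{equation}
where $\mathcal I$ runs over the sets of pairwise disjoint intervals.

The intervals $I_1$ and $I_4$ are disjoint, while $I_2$ meets $I_3$. The pairs $(I_1,I_2)$ and $(I_3,I_4)$ are disjoint exactly when $k=k'$. The pairs $(I_1,I_3)$ and $(I_2,I_4)$ are disjoint exactly when $k+h\le N-k'$, that is, when $k'<N/2$. Let $\delta,\delta'\in\{0,1\}$ be the indicators of these two conditions. The coefficient of $y^{N-2h}$ in \eqref{det} gives
\begin{equation}\label{odd}
\sum_{|I|=2h}c_I=\epsilon_h-2\delta-2\epsilon_h\delta'.
\end{equation}
The right side is odd. Under (Q), the level bound forces $X_{2h}=0$, a contradiction.

Under (C) we have $s=1/h$, so only multiples of $h$ occur in \eqref{X}. Every interval of length $3h$ has the four nodes $k,k',N-k',N-k$ inside it, so $X_{3h}=0$. An interval $I$ occurring in $X_{2h}$ has at most two of them inside it. As $2h>N-2k$, it is contained in $(0,N-k']$ or in $(k',N]$.

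In the first case $I$ is disjoint from $I_4$. It meets $I_1$, $I_2$ and $I_3$, because all these intervals lie in $(0,N-k]$ and $3h>N-k$. Symmetrically, in the second case $I$ is disjoint only from $I_1$. The disjoint triples among the $I_i$ are $(I_1,I_2,I_4)$ and $(I_1,I_3,I_4)$ if $\delta=1$, and there are none otherwise. By \eqref{odd}, the coefficient of $y^{N-3h}$ in \eqref{det} is
$$2\delta+\sum_{|I|=2h}c_I=-1.$$
This contradiction proves (a).
\end{proof}

\subsubsection*{Type $D$}
Let $\lieg=\mathfrak{so}_{2n}$, with roots $\pm\eps_p\pm\eps_q$, and write $\mu=(\mu_1,\dots,\mu_n)$. Let $\sigma$ be the diagram involution exchanging $\alpha_{n-1}$ and $\alpha_n$. We may assume that $\tau\in\{1,\sigma\}$ and $\mu_n\ge0$. Put $N=2n-1$ and $\lieg'=\lieg^\sigma=\mathfrak{so}_N$.

The centraliser $\lieg^e$ is spanned by the odd powers of $e$ and by a $\sigma$-anti-invariant vector $\pi$ of height $n-1$. Each odd power involves every root of its height, while $\pi$ involves exactly the roots $\eps_1\pm\eps_n$. We assume \eqref{P}, suppose that we have $X$ as in \eqref{X}, and derive a contradiction.

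\smallskip
\noindent\textit{The case $\mu_n=0$.} Here $\mu$ is $\sigma$-invariant, so we may choose obstructions among the powers of $e$ and $\pi$. The kernel vectors are spanned by those of $\lieg'$ and by those $w_k$ which lie in $\lieh$. Here $k\le n-1$ is a node, and $w_k$ is the $\sigma$-anti-invariant vector with roots $-\eps_k\pm\eps_n$. It has height $n-k$ and level $\mu_k$. Let $k_*$ be the largest node at most $n-1$.

For the vectors in $\lieg'$, the proof that (b) implies (c) in Proposition \ref{selfdual} applies once we exclude $\pi$ as an obstruction for $\mu^\flat$. The level of $\pi$ is $\Lambda/2\le L$. So it could only occur with $l=1$, $h=n$ and $\Lambda=2L$. But $\Lambda=2L$ implies $h\le k'<n$. Thus these vectors satisfy (c), and those of level at least $2$ have $h\le k'=k_*$.

Now let $w_k\in\lieh$ have level $L\ge2$ and height $h=n-k$. Delete the nodes smaller than $k$ to obtain $\mu^\flat$. We claim that $w_k$ is, up to scale, the only kernel vector for $\mu$ of height $h$ and level at least $2$, and that $e^{2h-1}$ is a $2$-obstruction for it with respect to $\mu^\flat$.

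As above, $\pi$ is not an obstruction, since $h<n$. By Lemma \ref{obstruction}(3), neither is $e^{h-1}$. All levels are at most $2L$, so the only alternative to $e^{2h-1}$ is $e^{3h-1}$ with $L=2$.
\begin{itemize}
\item If $\tau=\sigma$, then $\zeta^h=-1$. Hence $\lieg'\cap\lieh$ is zero in height $h$, and $e^{3h-1}$ lies in the wrong eigenspace. The claim follows.
\item If $\tau=1$, then $h>k_*$. Otherwise the type $A$ argument would apply to $u(k,k_*,h)$ for the restriction of $\mu^\flat$ to $\alpha_1,\dots,\alpha_{n-1}$. This proves uniqueness.

Suppose that $e^{2h-1}$ is not an obstruction. Then $L=2$, and some interval of length $2h=N-2k+1$ has at most two nodes inside it. This forces $2h\le N-k_*$, that is, $k_*\le2k-1$. Remove the first $2k-1-k_*$ simple roots. In the smaller orthogonal algebra, the new values of $N$ and $k_*$ satisfy $N=2h+k_*<3h$, and $(0,2h]$ has only two nodes inside it. So $w_k$ has no obstruction there, contrary to \eqref{P}.
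\end{itemize}

By the claim, $x_h$ is a multiple of some $w_k$ or lies in $\lieg'$. In the first case, $w_k$ belongs to an $\mathfrak{sl}_2$-triple with coroot $2\eps_k$, for which $e_k$ has weight $2$. Hence $(\ad w_k)^2e$ is a nonzero root vector of $\lieg'$ of height $2h-1$. It pairs nontrivially with $e^{2h-1}$, contradicting \eqref{quad}.

In the second case, replace $x$ by its $\lieg'$-component. This preserves $X_h$ and replaces $X_{2h}$ by its $\lieg'$-component. When $s=1/h$ it does the same to $X_{3h}$. These components still satisfy the level bounds, so \eqref{det} gives the same contradiction as in Proposition \ref{selfdual}.

\smallskip
\noindent\textit{The case $\mu_n>0$.} Here $\tau=1$ and $e_0\in\mathfrak{gl}_n$. Write $\lien=(\lien\cap\mathfrak{gl}_n)\oplus\bigwedge^2\C^n$. The second summand is spanned by vectors $f_{p,q}$ of root $-\eps_p-\eps_q$ and height $2n-p-q$. By the type $A$ argument, the kernel vectors of level at least $2$ lie in this summand.

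Let $u$ be one of them, in the part given by two blocks $D,D'\subseteq\{1,\dots,n\}$ ending at $k\le k'$. Its level is $L=\mu_k+\mu_{k'}$. Delete the nodes smaller than $k$, and let $\eta$ be an $l$-obstruction for $u$ with respect to this truncation. The root $\eps_1-\eps_n$ now has level $\mu_k-\mu_n\le L-1$, so it does not occur in $\eta$. From the description of $\lieg^e$, it follows that $lh$ is even and that $\eta$ involves every root $\eps_p+\eps_q$ of height $lh-1$.

The kernel of $\ad(e_1+\dots+e_{n-1})$ on $\bigwedge^2\C^n$ lies in odd heights. So if $l=1$, then $[e,u]$ involves some $f_{p,q}$, contrary to Lemma \ref{obstruction}(3). Thus $l\ge2$. All levels are at most $2\mu_k$, so $l(L-1)<2\mu_k$. This forces
$$\mu_{k'}=\tfrac12,\qquad k<k'=n,\qquad l=2.$$
It also shows that every root $\eps_p+\eps_q$ of height $2h-1$ has $p,q\le k$. In particular $n-h+1\le k$.

As a highest weight vector in a tensor product of two Jordan blocks, $u$ has the form
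$$u=\sum_{p=n-h}^{k}b_pf_{p,2n-h-p},\qquad b_p\ne0,\quad n-h\in D.$$
So $u$ is determined up to scale by $h$, and we may take $u=x_h$. Finally, $(\ad u)^2e=(\ad u)^2e_n$ is a nonzero multiple of $b_{n-h}b_{n-h+1}f_{n-h,n-h+1}$. It pairs nontrivially with $\eta$, contradicting \eqref{quad}. This completes the proof of Theorem \ref{classical}.\qed

\medskip
We finish with some examples.

\begin{example}
Let $G=\SL_N(\C)$ and $\tau=1$. A fixed point of Borel type is a sum of line bundles $L_1\oplus\dots\oplus L_N$ with nonzero maps $\delta_k:L_{k+1}\to L_k\otimes K_C$. By the type $A$ case above, it is very stable if and only if the following holds. Whenever $k\le k'$ and some multiple $h$ of $m$ satisfies
$$k'-k<h\le\min(k',N-k),$$
the sections $\delta_k$ and $\delta_{k'}$ have no common zero if $k<k'$, and $\delta_k$ has no multiple zero if $k=k'$. For $m=1$ this is \cite[Theorem 4.16]{HH}. For $m=2$ it is the condition of \cite[Section 3]{GH}.
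\end{example}

\begin{example}
Outside inner type $A$, a very stable point can have kernel vectors of level at least $2$. Let $m$ be even and $G=\Sp_{3m}(\C)$. For $\mu=a\omega_m^\vee$ with $a\ge2$, the only nonzero vector \eqref{basis} has $k=k'=h=m$ and level $a$. It never satisfies (Q), and it satisfies (C) exactly when $a=2$. So $2\omega_m^\vee$ is $\theta$-minuscule and $3\omega_m^\vee$ is not.
\end{example}

\begin{remark}
Truncations cannot be omitted from Theorem \ref{classical}. For $G=\Sp_{12}(\C)$, $m=4$ and $\mu=\omega_2^\vee+\omega_5^\vee$, the function
$$M_\mu(q,t)=\frac{(1-t^4)\,(t^8;q)_2\,(t^{12};q)_4}{1-t^4q}$$
is a polynomial. However, a root vector for $-\eps_2+\eps_6$ solves \eqref{eqn}, so $\mu$ is not $\theta$-minuscule.
\end{remark}

\end{document}
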